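\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{invariant}[theorem]{Invariant}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\vbl}{\operatorname{vbl}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\cE}{\mathcal{E}}

\title{A Deterministic Dynamic Lov\'asz Local Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider up to $n$ bad events on independent variables, subject to insertions and deletions of events, and suppose that they always satisfy the Lov\'asz Local Lemma with polynomial slack. We show how to maintain an assignment that avoids all of them, using no randomness. When the events have constant size and constant dependency degree $d$, the amortised update time is $2^{O(\sqrt{\log n})}$. For $k$-SAT and hypergraph $2$-colouring we allow any $d$ and obtain $2^{O(\sqrt{\log d\log n})}$.

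The known dynamic algorithms for the local lemma [Haeupler, Mitrovi\'c, Ramachandran, Sheu, Tarjan 2026; Ghaffari, Peng 2026] are randomised. To our knowledge, this is the first deterministic one with sub-linear update time. As a consequence, every locally checkable labelling problem with a sub-logarithmic randomised distributed algorithm can be maintained deterministically in $n^{o(1)}$ amortised time. Our algorithm adapts the shallow hierarchy that Christiansen [SODA'26] introduced for edge-colouring.
\end{abstract}

\section{Introduction \& Related Work}
The Lov\'asz Local Lemma (LLL)~\cite{EL} concerns a family of bad events defined on independent random variables. Suppose that each event has probability at most $p$ and shares variables with at most $d$ others. If $ep(d+1)\le 1$, then some assignment of the variables avoids every event. Moser and Tardos~\cite{MT} showed that such an assignment is found quickly by resampling violated events, and their algorithm has been derandomised in polynomial time~\cite{MT,CGH,Harris}. Much of the algorithmic literature assumes a \emph{polynomial criterion} $p\le d^{-c}$, for a large constant $c$, which covers a wide range of colouring, splitting and scheduling applications.

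In the \emph{dynamic} LLL, events are inserted and deleted, and one has to maintain an assignment avoiding the current ones. Two general algorithms have appeared recently. Haeupler, Mitrovi\'c, Ramachandran, Sheu, and Tarjan~\cite{HMRST} proved that resampling remains efficient against an adaptive adversary. For events on $k$ variables and any fixed slack in the criterion, they obtain $\tilde O(\poly(k,d))$ amortised update time. Ghaffari and Peng~\cite{GP} assume a polynomial criterion and an oblivious adversary. They obtain a worst-case expected update time that is polynomial in the local parameters and independent of $n$.

Both algorithms draw all their progress from random bits. Deterministic dynamic algorithms are known for individual problems of this kind, such as low out-degree orientations~\cite{BF} and degree splitting and edge-colouring~\cite{Chr}, but each uses the structure of its problem. For the LLL itself we know of no deterministic algorithm that improves on recomputing from scratch, even when $k$ and $d$ are constants. We give one.

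\begin{theorem}[Informal]
A solution to a dynamic LLL instance with bounded local parameters and a polynomial criterion can be maintained deterministically in $n^{o(1)}$ amortised update time.
\end{theorem}

\subsection{Main technical challenges}\label{sec:challenges}
The first difficulty is that the usual derandomisation is global. It applies the method of conditional expectations to witnesses of size $\Theta(\log n)$, and polynomially many of these can contain a single variable. Simulating a deterministic distributed algorithm around each update does not help either. Such an algorithm needs $\Omega(\log n)$ rounds~\cite{BFH,CKP}, and a ball of this radius can hold polynomially many events. We can only afford witnesses of size $o(\log n)$. These guarantee that \emph{most} events are avoided, so the others have to be patched, and the patches will need patches of their own.

The second difficulty is that patching uses up slack. An event on the border of a patch keeps some old values and receives some new ones, and conditioning on the old values raises its probability. Under a polynomial criterion an event can pay for this only a constant number of times. Yet an update time of $n^{o(1)}$ calls for unboundedly many generations of patches, and the adversary may try to make all of them meet at one event.

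\subsection{Further Related Work}
The algorithmic LLL begins with Beck~\cite{Beck}, whose method was developed by Alon~\cite{Alon} and by Molloy and Reed~\cite{MR}. Cs\'oka, Grabowski, M\'ath\'e, Pikhurko, and Tyros~\cite{CGMPT} gave a static deterministic linear-time algorithm for dependency graphs of sub-exponential growth. In the distributed LOCAL model, the problem has been studied in~\cite{CPS,FG,GHK,Davies,FGHMN}, among others. Chang and Pettie~\cite{CP} showed that it is complete for the locally checkable problems of sub-logarithmic randomised complexity.

We borrow several ideas. The architecture is that of Christiansen~\cite{Chr}, as explained in Section~\ref{sec:overall}. Freezing variables and applying conditional expectations to connected sets of dangerous events go back to~\cite{Beck,Alon,MR}. Exploring the frozen components only on demand is how the local computation algorithms of Rubinfeld, Tamir, Vardi, and Xie~\cite{RTVX} work. Assignments that survive a partial resampling appear in the work of Ghaffari, Harris, and Kuhn~\cite{GHK} and of Davies~\cite{Davies}. Rebuilding on nested time scales is in the tradition of Bentley and Saxe~\cite{BS}. Finally, the way our layers rise above each other's failures was suggested by Lipschitz percolation~\cite{DDGHS}.

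\subsection{Results}
The variables are fair bits; Remark~\ref{rem:domains} handles other domains. We write $n$ for a bound on the numbers of variables and of events, and we put $D=d+1$. Our main result is the following.

\begin{theorem}\label{thm:main}
Consider a dynamic family of events, initially empty. Suppose that at all times every event depends on at most $k$ variables, shares variables with at most $d$ other events, and has probability at most $(3D)^{-13}$. Let $L=d^2\log D+\log k$. Then an assignment avoiding all events can be maintained deterministically in amortised update time
\[
2^{O(k+L+\sqrt{L\log n})}.
\]
\end{theorem}

For constant $k$ and $d$ this is $2^{O(\sqrt{\log n})}$, and it remains $n^{o(1)}$ as long as $k$ and $d^2\log d$ are $o(\log n)$. For the two classical applications of the LLL the dependence on $d$ is much better, and the update time is $n^{o(1)}$ whenever $d=n^{o(1)}$.

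\begin{theorem}\label{thm:sat}
Consider a dynamic CNF formula in which every clause has at least $30\log (3D)$ distinct variables and shares variables with at most $d$ other clauses. A satisfying assignment can be maintained deterministically in $2^{O(\sqrt{\log D\log n})}$ amortised update time. The same holds for $2$-colouring a dynamic hypergraph with no monochromatic edge, under the same conditions on its edges.
\end{theorem}

Through the reduction of Chang and Pettie~\cite{CP}, Theorem~\ref{thm:main} turns randomised distributed algorithms into deterministic dynamic ones.

\begin{corollary}\label{cor:lcl}
Let $\mathcal G$ be a class of graphs of constant maximum degree that is closed under taking induced subgraphs and adding isolated vertices. Suppose that a locally checkable labelling problem can be solved on $\mathcal G$ in $o(\log n)$ randomised LOCAL rounds with error probability at most $1/n$. Then, after $n^{1+o(1)}$ preprocessing time, a solution can be maintained deterministically in $2^{O(\sqrt{\log n})}$ amortised time under edge updates that keep the graph in $\mathcal G$.
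\end{corollary}

For example, by~\cite{GHKM} this applies to $\Delta$-colouring $K_{\Delta+1}$-free graphs of maximum degree at most $\Delta$, for every constant $\Delta\ge3$.

Our bounds are amortised, they are larger than the randomised bounds of~\cite{HMRST,GP}, and like~\cite{GP} we need a polynomial criterion. We leave open whether a deterministic algorithm can achieve polylogarithmic or worst-case update time, or the near-tight criterion of~\cite{HMRST}.

\section{Informal Overview}
In this section $k$ and $d$ are constants.

\subsection{The overall approach}\label{sec:overall}
Christiansen~\cite{Chr} maintains an edge-colouring by splitting the graph recursively. A hierarchy of two-way splitters is too deep, because the recourse multiplies from level to level. His solution is a $t$-way splitter that takes $\poly(t)$ time but has recourse \emph{independent of $t$}. With $t\approx 2^{\sqrt{\log n}}$ the hierarchy has only about $\sqrt{\log n}$ levels. The multiplied recourse is then sub-polynomial, and the factor $\poly(t)$ is paid just once.

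We look for a primitive with the same profile for the LLL. Ours is a \emph{lazy solver}, which assigns variables as they are asked for. It takes $\poly(t)$ time per query and fails on only a $1/t$ fraction of the events it handles. Most importantly, it reads only $O(1)$ events per query on average, whatever $t$ is.

We stack $J\approx\sqrt{\log n}$ solvers in layers. Layer $j$ works on a snapshot of the instance, which is renewed every $t^{J-j}$ updates. It overwrites the layer below in two kinds of places: around the failures of that layer, and around events that are too recent for it. The top layer is always up to date, and it has so little to do that it cannot fail.

\subsection{Lazy solvers}
The solver follows Beck's method. It sets bits greedily, freezes the bits of any event that becomes too likely, and solves each small frozen component separately. The greedy rule minimises a potential that sums over connected sets of up to $O(\log t)$ events. As with the short stepping processes in~\cite{Chr}, only $\poly(t)$ such sets pass through any one place, so we can list them.

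The potential depends on $\poly(t)$ events near the current bit, and we cannot afford to read them all. However, an event none of whose bits has been set has its a priori probability, and we know an upper bound on that. So the solver needs only the scopes of distant events and not their truth tables. This matters because, in the hierarchy, producing a truth table means querying the layer below.

\subsection{Gluing consecutive layers}
We ask more of a layer than avoiding an event. Its values must also be \emph{safe}: they should be likely to keep avoiding the event when some of them are replaced by fresh random bits. The next layer then needs values that are safe in turn and that can be mixed with the old ones. This is again an LLL instance, and its parameters are the same in every layer.

Two precautions make this work. First, a general event cannot be safe against every subset of its variables being replaced. We therefore enlarge each patch by a constant factor, so that its border cuts each event in one of only $d+2$ ways. Second, a patch may only border the layer directly beneath it. If that layer is not present along the border, we extend it until it is. Thus no event ever sees more than two layers, which resolves the second difficulty of Section~\ref{sec:challenges}.

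Extending a lower layer can expose new failures, which enlarge the patch, which extends the lower layer again. This feedback dies out, because going down a layer multiplies the work by a constant and going up divides it by about $t$.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:solver} constructs the lazy solver, and Section~\ref{sec:mix} describes how assignments are mixed. Section~\ref{sec:hier} maintains the hierarchy. The three results above are derived in Section~\ref{sec:final}.

\section{Preliminaries \& Notation}\label{sec:prelim}
Logarithms are binary. There is a fixed set of at most $n$ Boolean variables, where $n\ge2$, and probabilities refer to independent fair values. An \emph{event} $A$ has a non-empty \emph{scope} $\vbl(A)$ of at most $k$ variables. We identify $A$ with the set of assignments in $\{0,1\}^{\vbl(A)}$ on which it occurs, and it is given by its truth table. We say that $A$ \emph{contains} the variables in its scope and \emph{meets} any set that intersects its scope.

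An \emph{instance} is a set of at most $n$ events. Two events are \emph{adjacent} if their scopes intersect, and distances refer to this graph. Every instance we consider has maximum degree at most $d$, where $d\ge1$ and $D=d+1$. Hence a variable lies in at most $D$ events, and at most $D^i$ events are within distance $i$ of a given event, itself included.

A dynamic instance starts empty, and each update inserts or deletes one event. Every insertion creates a new event, even if an identical one existed before, so each event is present during a single interval of time. The algorithm knows $n$, $k$ and $d$, and it maintains the assignment explicitly. Sets and maps are stored in balanced search trees.

For small instances we use the following special case of the theorem of Chandrasekaran, Goyal, and Haeupler, obtained by giving every event the weight $1/D$ in their criterion.

\begin{theorem}[\cite{CGH}]\label{thm:cgh}
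Given an instance with $m$ events, each of probability at most $(eD)^{-2}$, an assignment avoiding all of them can be computed deterministically in $(2^kDm)^{O(1)}$ time.
\end{theorem}

\begin{remark}\label{rem:domains}
A variable that is uniform on $q$ values can be encoded by $b=\lceil\log(qk)\rceil$ bits, read modulo $q$. Each value then has probability at most $(1+1/k)/q$. An event on $k$ such variables becomes an event on $kb$ bits whose probability is larger by a factor of at most $e$.
\end{remark}

\section{Lazy solvers}\label{sec:solver}
We first solve the following problem on a static instance.

\begin{problem}\label{prob:solver}
The scopes of all events can be inspected freely, but the truth table of an event is revealed only when the algorithm \emph{opens} it. The table may be chosen adversarially at that moment, provided that the event has probability at most $1/(128D^6)$. A \emph{query} names a variable $x$ and must return a value $z(x)$ that never changes afterwards. The algorithm may declare events \emph{failed}. If all variables of an event have been queried and the event has not failed, then $z$ must avoid it.
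\end{problem}

\begin{theorem}\label{thm:solver}
For every $s\ge2$ there is a deterministic algorithm for Problem~\ref{prob:solver}, the \emph{$s$-solver}, with the following guarantees. At every moment, if $\sigma$ distinct variables have been queried, then
\begin{enumerate}
\item at most $2D\sigma$ events have been opened, and
\item at most $\sigma/s$ events have failed.
\end{enumerate}
It needs no preprocessing. A query takes $(2^kDs\log n)^{O(1)}$ time, apart from the time needed to supply truth tables.
\end{theorem}

Queries and openings are counted from the moment they begin. Note that the first guarantee does not depend on $s$.

\subsection{The algorithm}
Let $\Lambda=\lceil 2\log s/\log D\rceil$ and $N=D^2\Lambda$. The solver keeps a partial assignment $\alpha$. The \emph{weight} of an event is
\[
w_A=\begin{cases}16D^3\Pr[A\mid\alpha] & \text{if $A$ has been opened,}\\ 1/(8D^3) & \text{otherwise.}\end{cases}
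\]
An event is \emph{dangerous} if $w_A\ge D$. A \emph{cluster} is a non-empty set of at most $\Lambda$ pairwise non-adjacent events that becomes connected when events at distance at most $3$ are joined. A cluster is \emph{active} if it contains an opened event. The potential is
\[
\Phi=\sum_{S\text{ active}}\ \prod_{A\in S}w_A .
\]

\paragraph{Processing a variable $x$.} Each variable is processed at most once. We first open every unopened event containing $x$. If one of the events containing $x$ is dangerous, then $x$ becomes \emph{frozen} and stays outside $\alpha$ for good. Otherwise we add $x$ to $\alpha$ with the value that gives the smaller $\Phi$, and we put $z(x)=\alpha(x)$.

\paragraph{Answering a query for $x$.} We process $x$ if this has not been done. If $z(x)$ is now defined, we return it. Otherwise $x$ is frozen, and we \emph{explore} from it as follows.
\begin{enumerate}
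\item Let $Q$ be the set of events containing $x$.
\item While $|Q|\le N$ and some $B\in Q$ has not been scanned in this exploration, \emph{scan} $B$: process its unprocessed variables, and add to $Q$ every event that contains a frozen variable of $B$.
\item If $|Q|>N$, then \emph{abandon} $x$: put $z(x)=0$, and declare all events containing $x$ failed.
\item Otherwise the exploration \emph{succeeds}. Apply Theorem~\ref{thm:cgh} to the events of $Q$ conditioned on $\alpha$, and let the result define $z$ on their frozen variables.
\end{enumerate}

Conditioning on one more bit at most doubles a probability, and no variable of a dangerous event is ever added to $\alpha$. So a dangerous event stays dangerous, and every frozen variable lies in a dangerous event. Moreover, $w_A<2D$ always holds, which for an opened event means that
\begin{equation}\label{eq:cond}
\Pr[A\mid\alpha]<\frac1{8D^2}<(eD)^{-2}.
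\end{equation}
Thus Theorem~\ref{thm:cgh} is applicable in step 4.

\subsection{Correctness}
\begin{lemma}\label{lem:solvercorrect}
No value $z(x)$ is ever changed. If all variables of $A$ have been queried and $A$ has not failed, then $z$ avoids $A$.
\end{lemma}
\begin{proof}
Call a set of events \emph{sealed} if all variables of its members are processed and every event containing a frozen variable of a member is itself a member. A successful exploration ends with a sealed set, and a sealed set stays sealed.

Only step 4 could overwrite a value. So suppose that the exploration from $x$ succeeds with the set $Q$, and let $y$ be a frozen variable of a member of $Q$. Any earlier exploration from $y$ stayed inside $Q$, since $Q$ is sealed. As $|Q|\le N$, the variable $y$ was not abandoned.

Suppose instead that $y$ received a value from an earlier successful exploration with set $Q'$. By construction of $Q$, there is a sequence of frozen variables from $y$ to $x$ in which consecutive variables share an event. Since $Q'$ is sealed, each of them is a frozen variable of a member of $Q'$. Then $x$ also received a value at that time, a contradiction. This proves the first claim.

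For the second claim, suppose first that $A$ has no frozen variable. Then $\Pr[A\mid\alpha]$ is $0$ or $1$, and by~\eqref{eq:cond} it is $0$. Otherwise $A$ has a frozen variable, which was not abandoned and so received its value in step 4. The set $Q$ of that step contained $A$, and the values chosen there avoid $A$.
\end{proof}

\subsection{Analysing the Potential}
We begin by counting clusters. A cluster of size $i$ containing $A$ has a spanning tree rooted at $A$ in which each event is within distance $3$ of its parent. There are at most $4^{i-1}$ rooted plane trees on $i$ vertices. Hence
\begin{equation}\label{eq:count}
\text{at most $(4D^3)^{i-1}$ clusters of size $i$ contain a given event.}
\end{equation}
Let $\omega$ be the current number of opened events.

\begin{lemma}\label{lem:potential}
At every moment, $\Phi\le\omega/(4D^3)$.
\end{lemma}
\begin{proof}
Initially $\Phi=0$. When an event $A$ is opened, none of its variables is in $\alpha$. Its new weight is therefore at most $16D^3/(128D^6)=1/(8D^3)$, so the clusters that were already active do not gain weight. A newly active cluster contains $A$ and no other opened event. By~\eqref{eq:count}, these clusters contribute at most
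\[
\sum_{i\ge1}(4D^3)^{i-1}(8D^3)^{-i}=\frac1{4D^3}.
\]

Now suppose that $x$ is added to $\alpha$. The set of active clusters does not change. For each event containing $x$, the two possible new weights average to the old weight. A cluster includes at most one such event, because its members are non-adjacent. So the two possible new values of $\Phi$ average to the old value, and the smaller of them is at most the old value.
\end{proof}

\begin{lemma}\label{lem:opened}
At every moment, $\omega\le2D\sigma$.
\end{lemma}
\begin{proof}
A dangerous event forms an active cluster of size one and weight at least $D$. By Lemma~\ref{lem:potential} there are at most $\omega/(4D^4)$ dangerous events.

An opened event contains a queried variable or a variable of a scanned event. There are at most $D\sigma$ events of the first kind. A scanned event contains a frozen variable, so an event of the second kind is within distance $2$ of a dangerous event. Therefore $\omega\le D\sigma+D^2\omega/(4D^4)\le D\sigma+\omega/2$.
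\end{proof}

\begin{lemma}\label{lem:failed}
At every moment, at most $\sigma/s$ events have failed.
\end{lemma}
\begin{proof}
Suppose that $x$ is abandoned. We show that some cluster of $\Lambda$ dangerous events includes an event containing $x$.

Let $Y$ consist of $x$ and the frozen variables of the events scanned in the exploration from $x$. For each $y\in Y$ choose a dangerous event $A_y$ containing $y$, and let $\mathcal A=\{A_y:y\in Y\}$. Every event of $Q$ contains a variable of $Y$ and is thus within distance $1$ of $\mathcal A$. Hence $|\mathcal A|\ge|Q|/D>D\Lambda$. The set $Y$ is connected through shared events, and if $y$ and $y'$ share an event, then $A_y$ and $A_{y'}$ are at distance at most $2$. So $\mathcal A$ is connected when events at distance at most $2$ are joined.

Start from $S=\{A_x\}$. While $|S|<\Lambda$, let $R$ be the set of members of $\mathcal A$ within distance $1$ of $S$. Since $|R|\le D|S|<|\mathcal A|$, some $A\in\mathcal A\setminus R$ is within distance $2$ of $R$. This event is at distance $2$ or $3$ from $S$, so $S\cup\{A\}$ is again a cluster. Adding such events one by one gives the cluster we wanted.

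Each cluster of $\Lambda$ dangerous events contributes at least $D^\Lambda$ to $\Phi$. By Lemmas~\ref{lem:potential} and~\ref{lem:opened}, there are at most $\sigma/(2D^{\Lambda+2})$ of them. Every failed event is within distance $1$ of one. Using $\Lambda/2\le 2^{\Lambda/2}\le D^{\Lambda/2}$, the number of failed events is at most
\[
D\Lambda\cdot\frac{\sigma}{2D^{\Lambda+2}}\le\frac{\sigma}{D^{\Lambda/2}}\le\frac\sigma s.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solver}]
By the lemmas above, only the running time remains. To process $x$, we list the clusters that include an event containing $x$, using the trees behind~\eqref{eq:count}. We then evaluate their weights for both values of $x$. All weights are rationals with $O(k+\log D)$ bits, so this takes $(2^kD^\Lambda\log n)^{O(1)}$ time in exact arithmetic, and $D^\Lambda\le Ds^2$. A query scans at most $N$ events and invokes Theorem~\ref{thm:cgh} at most once, on at most $N$ events.
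\end{proof}

\section{Mixing schemes}\label{sec:mix}
Put $\delta=(3D)^{-6}$, so that $2\delta\le1/(128D^6)$. For assignments $z,z'$ and a set of variables $P$, let $z[P\leftarrow z']$ agree with $z'$ on $P$ and with $z$ elsewhere.

\begin{definition}\label{def:scheme}
A \emph{$\kappa$-mixing scheme} for an instance $\cE$ gives each event $A\in\cE$ a family $\Pi(A)$ of subsets of $\vbl(A)$ with $\emptyset\in\Pi(A)$. It also gives each variable $x$ a set $\cl(x)\ni x$ of at most $\kappa$ variables, and we write $\cl(Y)=\bigcup_{x\in Y}\cl(x)$. An ordered pair $(z,z')$ \emph{clashes at $A$} if $z[P\leftarrow z']\in A$ for some $P\in\Pi(A)$. We require the following for every $A\in\cE$.
\begin{enumerate}
\item[(M1)] For every set of variables $Y$, we have $\cl(Y)\cap\vbl(A)\in\Pi(A)$.
\item[(M2)] A pair of independent uniform assignments clashes at $A$ with probability at most $\delta^2$.
\end{enumerate}
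We also require that each $\Pi(A)$ and each $\cl(x)$ can be produced on demand in $(2^kD\kappa\log n)^{O(1)}$ time, with no preprocessing. The scheme may depend on the order of the demands.
\end{definition}

Call $z$ \emph{safe for $A$} if $(z,z')$ clashes at $A$ with probability at most $\delta$ over a uniform $z'$.

\begin{lemma}\label{lem:safe}
A uniform $z$ is unsafe for $A$ with probability at most $\delta$. If $z$ is safe for $A$, then it avoids $A$.
\end{lemma}
\begin{proof}
The first claim is Markov's inequality applied to (M2). If $z\in A$, then $(z,z')$ clashes for every $z'$, since $\emptyset\in\Pi(A)$.
\end{proof}

\begin{lemma}\label{lem:scheme}
Every instance whose events have probability at most $(3D)^{-13}$ has a $\kappa$-mixing scheme with $\kappa=kD^{2d^2}$.
\end{lemma}
\begin{proof}
If $x$ lies in no event, put $\cl(x)=\{x\}$. Otherwise the \emph{owner} of $x$ is the earliest inserted event of the instance that contains $x$. Variables with the same owner form a \emph{cell}. Two cells are \emph{neighbours} if some event meets both. Their owners are then at distance at most $2$, so a cell has at most $d+d(d-1)=d^2$ neighbours.

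We colour the cells with $\{1,\dots,d^2+1\}$ so that neighbours receive different colours. This is done on demand: when the colour of a cell is first needed, it takes the least colour not yet given to a neighbour. Each variable inherits the colour of its cell.

Let $\cl(x)$ be the union of the cells that can be reached from the cell of $x$ by zero or more steps to a neighbour of larger colour. Such a walk has at most $d^2$ steps, so at most $(d^2+1)^{d^2}\le D^{2d^2}$ cells are reached, each with at most $k$ variables. Let $\Pi(A)$ consist of the sets
\[
\{x\in\vbl(A): x\text{ has colour at least }c\},\qquad c=1,\dots,d^2+2 .
\]
The last of these is empty. Both $\cl(x)$ and $\Pi(A)$ can be computed within the required time.

For (M1), let $x\in\cl(Y)\cap\vbl(A)$, and let $x'\in\vbl(A)$ have a colour at least that of $x$. Then $x'$ lies in the cell of $x$ or in a neighbouring cell of larger colour, so $x'\in\cl(Y)$. Hence $\cl(Y)\cap\vbl(A)$ is one of the sets above.

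For (M2), note that the owner of a cell meeting $A$ is within distance $1$ of $A$. So at most $D$ colours occur in $\vbl(A)$, and $|\Pi(A)|\le D+1$. For fixed $P$ the assignment $z[P\leftarrow z']$ is uniform. A clash therefore has probability at most $(D+1)(3D)^{-13}\le\delta^2$.
\end{proof}

\section{Maintaining a hierarchy of solvers}\label{sec:hier}
This section proves the following theorem.

\begin{theorem}\label{thm:hier}
Suppose that a dynamic instance has a $\kappa$-mixing scheme at all times, and let $K=2D^2k^2\kappa$. Then an assignment avoiding all events can be maintained deterministically in amortised update time $2^{O(k+\log K+\sqrt{\log K\log n})}$.
\end{theorem}

\subsection{The hierarchy}
We use the parameters
\[
t=\big\lceil2^{\sqrt{\log K\log n}}\,\big\rceil,\qquad J=\Big\lceil\frac{\log n}{\log t}\Big\rceil,\qquad s=9K^2t,\qquad \tau_j=t^{J-j}\quad(0\le j\le J).
\]
There are layers $1,\dots,J$. Layer $j$ is restarted at every update whose number is divisible by $\tau_j$. A \emph{life} of the layer lasts from the beginning, or from a restart, until its next restart. Whenever a layer is restarted, so are all higher layers, and one life of layer $j$ contains $t$ lives of layer $j+1$. During a life, layer $j$ holds:
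\begin{itemize}
\item a snapshot $\cE_j$, the instance at the start of the life;
\item a mixing scheme $(\Pi_j,\cl_j)$ for $\cE_j$;
\item an $s$-solver on the scopes of $\cE_j$, whose answers we denote by $z_j$;
\item a growing set $V_j$ of \emph{claimed} variables, initially empty.
\end{itemize}
Since $\tau_J=1$, the snapshot $\cE_J$ is the current instance. We add a dummy layer $0$ with $\cE_0=\emptyset$ and $\cl_0(x)=\{x\}$.

The maintained assignment gives $x$ the value $z_j(x)$ for the largest $j$ with $x\in V_j$. If there is no such $j$, the value is $0$.

The solvers are not given the original truth tables. When the solver of layer $j$ opens $A$, we first check whether $A\in\cE_{j-1}$. If so, we query all variables of $A$ in layer $j-1$. We then supply the table $A^*_j$ consisting of all $z\in\{0,1\}^{\vbl(A)}$ for which at least one of the following holds:
\begin{enumerate}
\item[(a)] $z$ is unsafe for $A$ in the scheme of layer $j$;
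\item[(b)] $A\in\cE_{j-1}$, and in the scheme of layer $j-1$ the assignment $z_{j-1}$ is safe for $A$ but $(z_{j-1},z)$ clashes at $A$.
\end{enumerate}
Condition (a) has probability at most $\delta$ by Lemma~\ref{lem:safe}. So does condition (b), by the definition of safety, whatever $z_{j-1}$ is. Hence $\Pr[A^*_j]\le2\delta$, and the promise of Problem~\ref{prob:solver} is kept. Solvers only call solvers in lower layers, so no solver is re-entered during a query.

After every update, we ensure the following.

\begin{invariant}\label{inv:main}
For all $1\le j\le J$ and all $A\in\cE_j$:
\begin{enumerate}
\item[(I1)] If $A\notin\cE_{j-1}$, or if $A$ has failed in layer $j-1$, then $\vbl(A)\subseteq V_j$.
\item[(I2)] If $A\in\cE_{j-1}$ and $A$ meets $V_j$, then $\vbl(A)\subseteq V_{j-1}$.
\item[(I3)] Every variable of $V_j$ has been queried in layer $j$. If $A$ meets $V_j$, then so has every variable of $A$.
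\item[(I4)] $V_j=\cl_{j-1}(Y)$ for some set of variables $Y$.
\end{enumerate}
\end{invariant}

\subsection{An algorithm for maintaining the hierarchy}
We use a queue of \emph{tasks} $(j,x)$. To \emph{send $A$ to layer $j$} is to enqueue $(j,x)$ for every $x\in\vbl(A)$. An update is handled as follows.
\begin{enumerate}
\item Apply the update to the current instance.
\item Restart the layers that are due, in increasing order. On restarting layer $j$, send to it every $A\in\cE_j$ that is not in $\cE_{j-1}$ or has failed in layer $j-1$.
\item While the queue is non-empty, remove a task $(j,x)$. For each $y\in\cl_{j-1}(x)\setminus V_j$:
\begin{enumerate}
\item add $y$ to $V_j$ and query it in layer $j$;
\item for each $A\in\cE_j$ containing $y$, query all variables of $A$ in layer $j$, and if $A\in\cE_{j-1}$, send $A$ to layer $j-1$.
\end{enumerate}
Whenever an event $A$ fails for the first time in some layer $i<J$, and $A\in\cE_{i+1}$, send $A$ to layer $i+1$.
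\item Recompute the maintained value of each variable that entered or left some $V_j$.
\end{enumerate}
Restarting a layer does not undo the queries and claims that it caused in lower layers.

\begin{lemma}\label{lem:inv}
Invariant~\ref{inv:main} holds whenever step 3 ends.
\end{lemma}
\begin{proof}
Once a task $(j,x)$ has been executed, $x$ belongs to $V_j$. During a life of layer $j$, layer $j-1$ is not restarted. So both snapshots are fixed, and both $V_j$ and $V_{j-1}$ only grow. An event to which (I1) applies was sent to layer $j$ either in step 2 or at the moment it failed. Steps 3(a) and 3(b) establish (I2) and (I3) for each variable that enters $V_j$. For (I4), take $Y$ to be the set of variables in the tasks executed for layer $j$ during this life.
\end{proof}

\subsection{Analysing the Recourse}
We now bound the size of each layer. This will also show that step 3 terminates.

Fix a moment. Let $\sigma_j$ be the number of distinct variables queried in layer $j$ during its current life. Let $f_j$ be the number of events that have failed there, and $\pi_j$ the number of tasks enqueued for it, over the same period. Let $\Sigma_{j+1}$ be the sum of $\sigma_{j+1}$ over the lives of layer $j+1$, finished or not, within the current life of layer $j$. We put $f_0=0$ and $\Sigma_{J+1}=0$.

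\begin{lemma}\label{lem:rec}
At every moment and for every $j$, both $\sigma_j$ and $\pi_j$ are at most $K(\tau_{j-1}+f_{j-1}+\Sigma_{j+1})$.
\end{lemma}
\begin{proof}
We have $|\cE_j\setminus\cE_{j-1}|\le\tau_{j-1}$. For $j\ge2$ this holds because the two snapshots are fewer than $\tau_{j-1}$ updates apart, and for $j=1$ because $n\le\tau_0$. Each of these events, and each event that has failed in layer $j-1$, is sent to layer $j$ at most once for that reason.

All other tasks for layer $j$ come from step 3(b) in layer $j+1$. There, each claimed variable has already been queried and produces at most $Dk$ tasks. Hence
\[
\pi_j\le k(\tau_{j-1}+f_{j-1})+Dk\,\Sigma_{j+1}.
\]

A task claims at most $\kappa$ variables, and each of these leads to queries for at most $Dk$ distinct variables. All other queries in layer $j$ come from events opened in layer $j+1$, with at most $k$ for each event. By Theorem~\ref{thm:solver}, at most $2D\Sigma_{j+1}$ events are opened there. Thus
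\[
\sigma_j\le Dk\kappa\,\pi_j+2Dk\,\Sigma_{j+1}.
\]
The lemma follows because $D^2k^2\kappa+2Dk\le K$.
\end{proof}

\begin{lemma}\label{lem:size}
Let $S_j=t\,\tau_j\,(3K)^{J-j+1}$. At every moment $\sigma_j\le S_j$ and $\pi_j\le S_j$ for all $j$. In particular, step 3 terminates. Moreover, no event ever fails in layer $J$.
\end{lemma}
\begin{proof}
Suppose that the bounds $\sigma_i\le S_i$ have held up to the present moment for all $i\ne j$. By Theorem~\ref{thm:solver} we have $f_{j-1}\le S_{j-1}/s$. Also $\Sigma_{j+1}\le tS_{j+1}$ if $j<J$. Since $S_{i-1}=3Kt\,S_i$ for all $i$, we obtain
\[
K\tau_{j-1}=Kt\tau_j\le\frac{S_j}3,\qquad
Kf_{j-1}\le\frac{3K^2t\,S_j}{s}=\frac{S_j}3,\qquad
K\Sigma_{j+1}\le\frac{S_j}3 .
\]
Lemma~\ref{lem:rec} then gives $\sigma_j,\pi_j\le S_j$.

Queries are issued one at a time. If some $\sigma_j$ ever exceeded $S_j$, the argument above would give a contradiction at the first such moment. So all the bounds hold at all times. Finally, $f_J\le S_J/s=3Kt/(9K^2t)<1$.
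\end{proof}

\subsection{Correctness}
\begin{lemma}\label{lem:correct}
After every update, the maintained assignment avoids all current events.
\end{lemma}
\begin{proof}
Let $A\in\cE_J$, and let $i\ge1$ be least with $A\in\cE_i$. As $A$ is present during an interval of time, it belongs to all of $\cE_i,\dots,\cE_J$. By (I1) we have $\vbl(A)\subseteq V_i$. So there is a largest $j$ such that $A$ meets $V_j$, and $j\ge i$.

The event $A$ has not failed in layer $j$. For $j=J$ this is Lemma~\ref{lem:size}. For $j<J$, a failure would give $\vbl(A)\subseteq V_{j+1}$ by (I1), contradicting the choice of $j$. By (I3), all variables of $A$ have been queried in layer $j$. Hence $z_j$ avoids $A^*_j$. Let $P=V_j\cap\vbl(A)$.

If $P=\vbl(A)$, the maintained assignment equals $z_j$ on $\vbl(A)$. As (a) is false for $z_j$, this assignment is safe, and it avoids $A$ by Lemma~\ref{lem:safe}.

Otherwise (I1) shows that $A\in\cE_{j-1}$ and that $A$ has not failed in layer $j-1$. By (I2) we have $\vbl(A)\subseteq V_{j-1}$. So the maintained assignment equals $z_{j-1}[P\leftarrow z_j]$ on $\vbl(A)$. By (I3) for layer $j-1$, the assignment $z_{j-1}$ avoids $A^*_{j-1}$ and is therefore safe for $A$. As (b) is false for $z_j$, the pair $(z_{j-1},z_j)$ does not clash at $A$. By (I4) and (M1), we have $P\in\Pi_{j-1}(A)$. Thus $z_{j-1}[P\leftarrow z_j]\notin A$.
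\end{proof}

\subsection{Analysing the Update Time}
\begin{proof}[Proof of Theorem~\ref{thm:hier}]
By Lemma~\ref{lem:correct}, it remains to bound the time. We claim that one life of layer $j$ costs at most $S_jU$, where $U=(2^kKt\log n)^{O(1)}$.

Each layer stores its own incidence lists. At a restart we bring them up to date by replaying the last $\tau_j$ updates. We find $\cE_j\setminus\cE_{j-1}$ by examining at most $\tau_{j-1}\le S_j$ events, and we go through the at most $S_{j-1}/s\le S_j$ events that have failed in layer $j-1$.

By Lemma~\ref{lem:size} and Theorem~\ref{thm:solver}, the life contains at most $S_j$ tasks, at most $S_j$ first queries of a variable, and at most $2DS_j$ openings. Each takes at most $U$ time, not counting first queries that it makes in turn. In particular, $A^*_j$ is computed by enumerating all pairs of assignments of $\vbl(A)$ and all members of $\Pi_j(A)$ and $\Pi_{j-1}(A)$. Repeated queries are look-ups. We charge these, and all calls to the mixing schemes, to the caller. Discarding data is charged to its creation. Step 4 costs $O(J\log n)$ whenever a variable enters or leaves $V_j$. This proves the claim.

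In its first life a layer has an empty snapshot, so it receives no tasks and no queries. During the first $T$ updates, layer $j$ begins at most $T/\tau_j$ further lives. The amortised update time is therefore at most
\[
\sum_{j=1}^J\frac{S_j}{\tau_j}\,U\le J\,t\,(3K)^J\,U .
\]
Since $J\le1+\sqrt{\log n/\log K}$, this is $2^{O(k+\log K+\sqrt{\log K\log n})}$.
\end{proof}

\section{Putting it all together}\label{sec:final}
\subsection{General events}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:scheme}, we may apply Theorem~\ref{thm:hier} with $\kappa=kD^{2d^2}$. Then $\log K=O(d^2\log D+\log k)=O(L)$.
\end{proof}

\subsection{Formulas and hypergraphs}
Here the events tolerate arbitrary mixtures, so patches need not be enlarged.

\begin{proof}[Proof of Theorem~\ref{thm:sat}]
We may assume that $d\le n$. When a clause or edge is inserted, we keep only $k=\lceil30\log(3D)\rceil$ of its variables. This does not increase the dependency degree, and a solution of the shortened instance solves the original one. The bad events are that a clause is unsatisfied, or that an edge is monochromatic.

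Let $\Pi(A)$ consist of all subsets of $\vbl(A)$, and put $\cl(x)=\{x\}$. Then (M1) is trivial. A pair $(z,z')$ clashes at a clause exactly when each literal is false under at least one of $z$ and $z'$. This has probability $(3/4)^k$. For an edge, a union bound over the two colours gives $2(3/4)^k$. Since $30\log(4/3)>12.45$ and $(3D)^{0.45}\ge6^{0.45}>2$, we have
\[
2(3/4)^k\le2(3D)^{-12.45}\le(3D)^{-12}=\delta^2 .
\]
So (M2) holds, and this is a $1$-mixing scheme. Both $k$ and $\log K$ are $O(\log D)$, and $\log D=O(\sqrt{\log D\log n})$. Theorem~\ref{thm:hier} now gives the stated time.
\end{proof}

\subsection{Locally checkable problems}
In a locally checkable labelling problem the labels come from a finite set. A labelling is a solution if the ball of some constant radius $r$ around every vertex belongs to a fixed list of allowed labelled balls. The next proof follows Chang and Pettie~\cite{CP}.

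\begin{proof}[Proof of Corollary~\ref{cor:lcl}]
Let $\Delta\ge2$ bound the degrees. Let $R(n_0)=o(\log n_0)$ be the number of rounds the algorithm uses on graphs with $n_0$ vertices. Put $\rho=R(n_0)+r$ and $D=\Delta^{2\rho+1}$. Since $D=n_0^{o(1)}$, we can fix a constant $n_0$ with $\Delta^{\rho+2}\le n_0$ and $2/n_0\le(3D)^{-13}$.

Run the algorithm on the dynamic graph, telling it that there are $n_0$ vertices. Let $A_v$ be the event that the labelled ball around $v$ is not allowed. This event is determined by the random bits within distance $\rho$ of $v$ and the subgraph induced within distance $\rho+1$. That subgraph can be padded with isolated vertices to an $n_0$-vertex member of $\mathcal G$, so $\Pr[A_v]\le1/n_0$.

There are only finitely many such subgraphs. We can therefore limit each vertex to a constant number of random bits, outputting a fixed label whenever more would be needed, while keeping $\Pr[A_v]\le2/n_0$. The algorithm is now a table of constant size. The events $A_v$ have constant size, and each is adjacent to fewer than $D$ others, so Theorem~\ref{thm:main} applies.

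During preprocessing we insert all $n$ events. An edge update changes $O(1)$ events. We delete their old versions before inserting the new ones, so every intermediate instance satisfies the assumptions. Finally, we recompute the $O(1)$ labels near the updated edge and near each bit that has changed.
\end{proof}

\end{document}
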